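\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dvh}{\mathrm{div}_h\,}
\newcommand{\nablah}{\nabla_h}
\newcommand{\deltah}{\Delta_h}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Zero Mach Number Limit of the Compressible Primitive Equations:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Titi proved that, for well-prepared data and small Mach number $\eps$,
the compressible primitive equations have global strong solutions which stay
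within $\mathcal O(\eps)$ of a given, possibly large, solution of the
incompressible primitive equations. We give a short and self-contained proof of
their theorem. The uniform bound follows from one estimate for a linear system
with constant coefficients and one product estimate. The compressible system is
never differentiated in time, and no local existence theory for it is needed.
The global regularity of the limit equations is proved as well.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The compressible primitive equations}

Large-scale models of the atmosphere replace the vertical momentum equation by
the hydrostatic balance; see \cite{LTW,ENS}. Let $\T=\mathbb R/\mathbb Z$ and
$\Omega=\T^2\times2\T$, with coordinates $(x,y,z)$. Without gravity and
rotation, and at Mach number $\eps>0$, the resulting equations in $\Omega$ for
the density $\rho$, the horizontal velocity $v\in\mathbb R^2$ and the vertical
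velocity $w$ are
\begin{equation}\tag{CPE}\label{CPE}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\dt(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)+\eps^{-2}\nablah\rho^\gamma\\
\qquad=\mu\deltah v+\lambda\nablah\dvh v+\partial_{zz}v,\\
\dz\rho=0.
\end{cases}
\end{equation}
The subscript $h$ refers to the variables $(x,y)$. Fix a constant $\rho_0>0$
and put $c_s^2=\gamma\rho_0^{\gamma-1}$. The formal limit as $\eps\to0^+$ is
\begin{equation}\tag{PE}\label{PE}
\begin{cases}
\dvh v_p+\dz w_p=0,\\
\rho_0(\dt v_p+v_p\cdot\nablah v_p+w_p\dz v_p)+\nablah(c_s^2\rho_1)\\
\qquad=\mu\deltah v_p+\lambda\nablah\dvh v_p+\partial_{zz}v_p,\\
\dz\rho_1=0,\qquad\int_\Omega\rho_1=0.
\end{cases}
\end{equation}
In both systems the horizontal velocity is required to be even in $z$ and the
vertical velocity to be odd. This encodes stress-free, impermeable boundaries
at $z=0,1$. We assume throughout that
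\begin{equation}\label{visc}
\gamma>1,\qquad\mu>0,\qquad0\le\lambda<(3+2\sqrt3)\mu.
\end{equation}

The global convergence of \eqref{CPE} to \eqref{PE} for well-prepared data is
due to Liu and Titi \cite{LT}. The same authors treated local well-posedness in
\cite{LTlocal}, and ill-prepared data on a finite time interval in
\cite{LTill}. Mu \cite{Mu} included gravity, and Gao, Ne\v casov\'a and Tang
\cite{GNT} studied a low Mach number, inviscid limit of weak solutions. Global
strong solutions have also been constructed for small data \cite{HIRZ} and in
two dimensions \cite{HJMZ}. A simultaneous hydrostatic and incompressible limit
is the subject of \cite{LL}. We know of no proof of the global theorem of
\cite{LT} other than the original one.

That proof uses density-weighted energies. It estimates separately the time
derivatives and the horizontal, vertical and mixed second derivatives, and then
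iterates a local existence result. The purpose of this paper is to show that a
single $H^2$ estimate is enough.

The tools are classical. Perturbing a global incompressible flow to obtain
slightly compressible ones goes back, for the Navier--Stokes equations, to
Hagstrom and Lorenz \cite{HL} and Hoff \cite{Hoff}; see also \cite{KM,Danchin}.
The cross term which recovers the dissipation of the density is the device of
Matsumura and Nishida \cite{MN}. Global regularity for \eqref{PE} with
$\lambda=0$ is the theorem of Cao and Titi \cite{CT07}. For $\lambda\ne0$ we
follow the order of estimates of Li and Titi \cite{LiT}, and we reuse the
dissipation of the $L^4$ estimate in later steps, as in \cite{HK}. The
coercivity behind that estimate is an elementary case of the
$L^p$-dissipativity of the Lam\'e operator \cite{CM}. No result of these papers
is assumed below.

\subsection{The low Mach number limit problem and main theorem}

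Write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$, $\|\cdot\|=\|\cdot\|_0$, and
$\bar f=\frac12\int_{-1}^1f\,dz$. The continuity equations determine the
vertical velocities:
\begin{equation}\label{vertical}
\rho w=-\int_0^z\dvh\bigl(\rho(v-\bar v)\bigr)\,dz',\qquad
w_p=-\int_0^z\dvh v_p\,dz'.
\end{equation}
By a global \emph{strong solution} of \eqref{CPE} we mean a solution with
$\rho\ge0$ such that, for every $T<\infty$,
\begin{gather*}
\rho,v\in L^\infty(0,T;H^2),\qquad v\in L^2(0,T;H^3),\\
\dt\rho\in L^2(0,T;L^2),\qquad\dt v\in L^2(0,T;H^1).
\end{gather*}
As in \cite{LT}, we use the ansatz
\begin{equation}\label{ansatz}
\rho=\rho_0+\eps^2\rho_1+\xi,\qquad v=v_p+\psi,
\end{equation}
and the functionals
\begin{align*}
\mathcal E&=\|\psi\|_2^2+\|\eps\dt\psi\|^2+\|\eps^{-1}\xi\|_2^2+\|\dt\xi\|^2,\\
\mathcal D&=\|\nabla\psi\|_2^2+\|\eps\dt\psi\|_1^2
 +\|\eps^{-1}\nablah\xi\|_1^2+\|\dt\xi\|^2.
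\end{align*}
Dependence of constants on $\rho_0,\gamma,\mu,\lambda$ will not be mentioned.
The first theorem provides the limit flow.

\begin{theorem}[Global regularity of the PE]\label{thm:pe}
Let $v_{p,in}\in H^3(\Omega)$ be even in $z$, with $\int_\Omega v_{p,in}=0$ and
$\dvh\bar v_{p,in}=0$. Then \eqref{PE} has a unique solution
$v_p\in C([0,\infty);H^3)$ with this initial value, and
$\dt v_p,\dt\rho_1\in C([0,\infty);H^1)$. Set
\[
a(t)=\|v_p(t)\|_4+\|\rho_1(t)\|_3+\|\dt\rho_1(t)\|_2.
\]
There are $\kappa>0$ and a constant $K$, depending only on $\|v_{p,in}\|_3$,
such that
\begin{equation}\label{pe-bound}
\sup_{t\ge0}\bigl(\|v_p\|_3+\|\rho_1\|_3+\|\dt\rho_1\|_1\bigr)
+\int_0^\infty e^{\kappa t}a^2\,dt\le K.
\end{equation}
\end{theorem}

The main theorem is the following.

\begin{theorem}[Low Mach number limit of the CPE]\label{thm:main}
Let $v_p$ be as in Theorem~\ref{thm:pe}. There are $\delta\in(0,1)$ and
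$\kappa,C>0$, depending only on $\|v_{p,in}\|_3$, with the following property.
Let $\xi_{in},\psi_{in}\in H^2(\Omega)$, with $\dz\xi_{in}=0$ and $\psi_{in}$
even in $z$, and suppose that
\[
\mathcal I:=\eps^2+\|\psi_{in}\|_2^2+\|\eps^{-1}\xi_{in}\|_2^2\le\delta.
\]
Then \eqref{CPE} has a unique global strong solution \eqref{ansatz} with
$(\xi,\psi)|_{t=0}=(\xi_{in},\psi_{in})$, and
\begin{gather}
\sup_{t\ge0}\mathcal E(t)+\int_0^\infty e^{\kappa t}\mathcal D(t)\,dt
 \le C\mathcal I,\label{main1}\\
\sup_{t\ge0}\bigl(\|v-v_p\|_2^2+\|\eps^{-1}(\rho-\rho_0)\|_2^2
 +\|w-w_p\|_1^2\bigr)\le C\mathcal I.\label{main2}
\end{gather}
In particular, if $\eps<\eps_0:=\sqrt{\delta/2}$ and $\mathcal E(0)\le\eps^2$,
then both left-hand sides are at most $2C\eps^2$.
\end{theorem}

\begin{remark}
The last assertion contains Theorem~1.2 of \cite{LT}, in the numbering of the
arXiv version. That theorem assumes $\lambda<4\mu<12\lambda$, which falls within
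\eqref{visc}, and $v_{p,in}\in H^s$ with $s\ge3$. Its compatibility conditions
say that the time derivatives in $\mathcal E(0)$ are those given by the
equations. Its regularity assertions follow from the finiteness of the
left-hand side of \eqref{main1}.
\end{remark}

\begin{remark}
The averages of $\xi_{in}$ and $\psi_{in}$ need not vanish. Since $\delta$ is
independent of $\eps$, acoustic waves of small fixed amplitude are also allowed.
For such data the theorem is a uniform stability statement.
\end{remark}

Two observations shorten the proof. First, after the momentum equation is
divided by the density, every error term in it is a product of an $H^1$ function
and an $H^2$ function. This includes the terms with $w$, so all directions can be
treated at once. Second, the linear part has constant coefficients. The estimate
therefore holds for Fourier truncations and gives global existence directly.

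Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:apriori} proves the
uniform estimate, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:main}.
Theorem~\ref{thm:pe} is proved in Section~\ref{sec:pe}, which uses only
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

The $L^2(\Omega)$ inner product is $\ip{\cdot}{\cdot}$, and $\nabla,\Delta$ are
the three-dimensional operators. Unless stated otherwise, $c,C>0$ depend at most
on $\|v_{p,in}\|_3$. We use freely that $\|f\|_k$ is equivalent to
$\|\nabla^kf\|$ when $f$ has zero mean. Sobolev's embeddings give
\begin{equation}\label{product}
\begin{gathered}
\|fg\|_k\le C\|f\|_2\|g\|_k\quad(k=0,1,2),\\
\|fg\|\le C\|f\|_1\|g\|_1,\qquad\|fg\|_3\le C\|f\|_3\|g\|_3.
\end{gathered}
\end{equation}
With the chain rule they also give, for fixed $\alpha\in\mathbb R$,
\begin{equation}\label{compose}
\|(1+f)^\alpha-1\|_2\le C_\alpha\|f\|_2\qquad
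\text{if }\|f\|_2\le1\text{ and }\|f\|_{L^\infty}\le\tfrac12.
\end{equation}

The viscous operator
\[
A=-\rho_0^{-1}(\mu\deltah+\lambda\nablah\dvh+\partial_{zz})
\]
is symmetric and satisfies $\ip{Af}{f}\ge c\|\nabla f\|^2$. Let $\dz^{-1}$ be the
Fourier multiplier which inverts $\dz$ on the modes depending on $z$ and
annihilates the others. For $\mathbb R^2$-valued $f$ and $g$, define
\[
Wf=-\dz^{-1}\dvh f,\qquad B(f,g)=f\cdot\nablah g+(Wf)\,\dz g.
\]
Then $W$ commutes with all derivatives, and
\begin{equation}\label{W}
\|Wf\|_k\le C\|f\|_{k+1}\qquad(k\in\mathbb Z).
\end{equation}
For even velocities, \eqref{vertical} reads $\rho w=W(\rho v)$ and $w_p=Wv_p$.

The next inequality is needed only in Section~\ref{sec:pe}. It is the
anisotropic Ladyzhenskaya inequality of \cite{CT03}, in the form used in
\cite{LiT}.

\begin{lemma}\label{lem:lady}
For $f\in H^2$, one has
\begin{align}
\|g\,Wf\|^2&\le C\|f\|_1\|f\|_2\|g\|\,\|g\|_1&&(g\in H^1),\label{lady1}\\
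\|B(f,g)\|^2&\le C\|f\|_1\|f\|_2\|g\|_1\|g\|_2&&(g\in H^2).\label{lady2}
\end{align}
\end{lemma}

\begin{proof}
Since $\overline{Wf}=0$, we have
$|Wf|\le\int_{-1}^1|\dz Wf|\,dz\le C\int_{-1}^1|\nablah f|\,dz$. H\"older's
inequality on horizontal slices gives
\[
\|g\,Wf\|^2\le C\int_{-1}^1\|\nablah f\|_{L^4(\T^2)}^2\,dz
\int_{-1}^1\|g\|_{L^4(\T^2)}^2\,dz.
\]
By Ladyzhenskaya's inequality on $\T^2$ and Cauchy--Schwarz in $z$, the last
integral is at most $C\|g\|\,\|g\|_1$. The same applies to $\nablah f$, which
proves \eqref{lady1}. For \eqref{lady2}, use in addition
$\|f\|_{L^6}^2\|\nablah g\|_{L^3}^2\le C\|f\|_1^2\|g\|_1\|g\|_2$.
\end{proof}

\section{\texorpdfstring{$\eps$}{Epsilon}-independent \textit{a priori} estimate}
\label{sec:apriori}

We first normalize the constants. Put
\[
\eta=\frac{\eps}{c_s},\qquad p=\frac{c_s^2\rho_1}{\rho_0},\qquad
\sigma=\frac{\xi}{\rho_0\eta},\qquad r=\sigma+\eta p,\qquad
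\varrho=\frac{\rho}{\rho_0}=1+\eta r.
\]
Let $u=(v,w)$ with $w=\varrho^{-1}W(\varrho v)$, and let $u_p=(v_p,w_p)$. As long
as $\varrho>0$, system \eqref{CPE} is equivalent to
\[
\dt\varrho+\dvh(\varrho\bar v)=0,\qquad
\dt v+u\cdot\nabla v+\varrho^{-1}Av+\eta^{-1}\varrho^{\gamma-2}\nablah r=0.
\]
The limit flow satisfies $\dvh\bar v_p=0$ and
$\dt v_p+u_p\cdot\nabla v_p+Av_p+\nablah p=0$. By subtraction, \eqref{CPE} is
equivalent to
\begin{equation}\label{pert}
\dt\sigma+\eta^{-1}\dvh\bar\psi=G,\qquad
\dt\psi+\eta^{-1}\nablah\sigma+A\psi=F,
\end{equation}
where
\begin{align*}
F&=-(u-u_p)\cdot\nabla v-u_p\cdot\nabla\psi+(1-\varrho^{-1})Av
 +\eta^{-1}(1-\varrho^{\gamma-2})\nablah r,\\
G&=-\bar v\cdot\nablah\sigma+G_0,\qquad
G_0=-r\,\dvh\bar\psi-\eta(\dt p+\bar v\cdot\nablah p).
\end{align*}
We regard $F$ and $G$ as functions of $(t,\sigma,\psi)$. Always $\dz\sigma=0$ and
$\psi$ is even in $z$, so that $\dz G=0$ and $F$ is even.

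Let $\Pi_N$ be the orthogonal projection onto Fourier modes of frequency at most
$N$. We work with the Galerkin system for $(\sigma,\psi)$ in the range of
$\Pi_N$:
\begin{equation}\label{galerkin}
\begin{gathered}
\dt\sigma+\eta^{-1}\dvh\bar\psi=\Pi_NG,\qquad
\dt\psi+\eta^{-1}\nablah\sigma+A\psi=\Pi_NF,\\
(\sigma,\psi)|_{t=0}=\Pi_N(\sigma_{in},\psi_{in}),
\end{gathered}
\end{equation}
where $\sigma_{in}=\xi_{in}/(\rho_0\eta)$. Define $X,Y\ge0$ by
\[
X^2=\eta^2+\|\sigma\|_2^2+\|\psi\|_2^2,\qquad
Y^2=\|\Delta\sigma\|^2+\|\nabla\Delta\psi\|^2.
\]
Then $X(0)^2\le C\mathcal I$, and $Y$ is equivalent to
$\|\nabla\sigma\|_1+\|\nabla\psi\|_2$. The goal of this section is the following
bound.

\begin{proposition}\label{prop}
There are $\delta,\kappa,C>0$, independent of $\eps$ and $N$, such that for
$\mathcal I\le\delta$ the solution of \eqref{galerkin} is global, satisfies
$\frac12\le\varrho\le\frac32$, and obeys
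\begin{equation}\label{uniform}
\sup_{t\ge0}\bigl(X^2+\|\eta\dt(\sigma,\psi)\|^2\bigr)
+\int_0^\infty e^{\kappa t}\bigl(Y^2+\|\eta\dt(\sigma,\psi)\|_1^2\bigr)\,dt
\le C\mathcal I.
\end{equation}
\end{proposition}

\subsection{The nonlinear terms}

\begin{lemma}\label{lem:nonlinear}
There is $\delta_0\in(0,1]$ such that, whenever $X\le\delta_0$, one has
$\frac12\le\varrho\le\frac32$ and
\begin{equation}\label{low}
\|u-u_p\|_1\le CX,\qquad\|F\|+\|G\|\le C.
\end{equation}
If in addition $\sigma$ and $\psi$ are smooth, then, with $h=CX(a+Y)$,
\begin{equation}\label{high}
\|F\|_1+\|G\|_1\le h,\qquad|\ip{\Delta G}{\Delta\sigma}|\le hY.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\eta\le X\le1$. By \eqref{pe-bound} and \eqref{W},
\[
\|r\|_2\le CX,\qquad\|v\|_2+\|u_p\|_2\le C,\qquad
\|\nabla v\|_2+\|u_p\|_2+\|\nabla r\|_1\le C(a+Y).
\]
Choose $\delta_0$ so that $\|\eta r\|_2\le1$ and
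$\|\eta r\|_{L^\infty}\le\frac12$. Then \eqref{compose} gives
\[
\|1-\varrho^{-1}\|_2+\|1-\varrho^{\gamma-2}\|_2\le C\eta X.
\]
Since $\varrho v=v_p+\psi+\eta rv$,
\[
w-w_p=\varrho^{-1}W(\psi+\eta rv)+(\varrho^{-1}-1)w_p.
\]
Hence $\|u-u_p\|_1\le CX$ by \eqref{product} and \eqref{W}. All the remaining
products are estimated by \eqref{product}. In $L^2$,
\begin{align*}
\|F\|&\le C\bigl(\|u-u_p\|_1\|\nabla v\|_1+\|u_p\|_2\|\nabla\psi\|
 +\|Av\|+\|\nabla r\|\bigr)\le C,\\
\|G\|&\le C\bigl(\|v\|_2\|\nabla\sigma\|+\|r\|_2\|\nabla\psi\|
 +\|\dt p\|+\|v\|_2\|\nabla p\|\bigr)\le C.
\end{align*}
This proves \eqref{low}. At the higher level,
\begin{align*}
\|F\|_1&\le C\bigl(\|u-u_p\|_1\|\nabla v\|_2+\|u_p\|_2\|\nabla\psi\|_1
 +X\|Av\|_1+X\|\nabla r\|_1\bigr),\\
\|G_0\|_2&\le C\bigl(\|r\|_2\|\nabla\psi\|_2+\eta\|\dt p\|_2
 +\eta\|v\|_2\|p\|_3\bigr),\\
\|\bar v\cdot\nablah\sigma\|_1&\le
 C\bigl(\|v_p\|_2+\|\psi\|_2\bigr)\|\nabla\sigma\|_1,
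\end{align*}
and each right-hand side is at most $CX(a+Y)$. Finally, integration by parts
gives
\[
\ip{\Delta(\bar v\cdot\nablah\sigma)}{\Delta\sigma}
=\bigl\langle-\tfrac12(\dvh\bar v)\Delta\sigma+2\nablah\bar v:\nablah^2\sigma
+\Delta\bar v\cdot\nablah\sigma,\ \Delta\sigma\bigr\rangle.
\]
The absolute value of this is at most
$C\|\nabla v\|_2\|\sigma\|_2\|\Delta\sigma\|\le CX(a+Y)Y$. Together with the
bound on $\|G_0\|_2$, this proves \eqref{high}.
\end{proof}

\subsection{The linear estimate}

\begin{lemma}\label{lem:linear}
Fix $\kappa>0$ sufficiently small, in terms of $A$ only. Let $\eta\le1$, and let
$(\sigma,\psi)$ solve \eqref{galerkin} on $[0,t]$, with $F,G$ satisfying
\eqref{high} for some $h\in L^2(0,t)$. Then
\begin{equation}\label{linear}
X(t)^2+\int_0^te^{\kappa s}Y^2\,ds\le CX(0)^2+C\int_0^te^{\kappa s}h^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The projection $\Pi_N$ drops out of all the inner products below. Apply $\Delta$
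to the two equations, test them with $\Delta\sigma$ and $\Delta\psi$, and add.
The terms with $\eta^{-1}$ cancel, because $\sigma$ is independent of $z$. Thus
\begin{equation}\label{lin1}
\begin{aligned}
&\frac12\frac d{dt}\bigl(\|\Delta\sigma\|^2+\|\Delta\psi\|^2\bigr)
+c\|\nabla\Delta\psi\|^2\\
&\qquad\le\ip{\Delta G}{\Delta\sigma}-\ip{\nabla F}{\nabla\Delta\psi}\le ChY.
\end{aligned}
\end{equation}
The equations also give
\begin{equation}\label{lin2}
\begin{aligned}
&\eta\frac d{dt}\ip{\dvh\psi}{\Delta\sigma}+\|\Delta\sigma\|^2\\
&\qquad=\eta\ip{\dvh(F-A\psi)}{\Delta\sigma}
 +\ip{\Delta\dvh\psi}{\eta G-\dvh\bar\psi}\\
&\qquad\le\tfrac12\|\Delta\sigma\|^2+C\|\nabla\Delta\psi\|^2+ChY.
\end{aligned}
\end{equation}
For a small fixed $\beta>0$, the quantity
\[
E=\tfrac12\bigl(\|\Delta\sigma\|^2+\|\Delta\psi\|^2\bigr)
+\beta\eta\ip{\dvh\psi}{\Delta\sigma}
\]
is equivalent to $\|\Delta\sigma\|^2+\|\Delta\psi\|^2$. Adding $\beta$ times
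\eqref{lin2} to \eqref{lin1} and using Young's inequality, we obtain
$E'+cY^2\le Ch^2$. Since $E\le CY^2$, for small $\kappa$ it follows that
\[
(e^{\kappa t}E)'+\tfrac c2e^{\kappa t}Y^2\le Ce^{\kappa t}h^2.
\]
Integration in time proves \eqref{linear}, except for the contribution of the
means of $\sigma$ and $\psi$ to $X$. These means have time derivatives equal to
the means of $G$ and $F$. They therefore change by at most
\[
C\int_0^th\,ds\le C\kappa^{-1/2}
\Bigl(\int_0^te^{\kappa s}h^2\,ds\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Fix $\kappa$ so small that both \eqref{pe-bound} and Lemma~\ref{lem:linear}
hold. On the set where $\varrho>0$, system \eqref{galerkin} is an ordinary
differential equation, continuous in $t$ and smooth in the unknown. While
$X\le\delta_0$, Lemmas~\ref{lem:nonlinear} and~\ref{lem:linear} give, for some
$C_1\ge1$,
\[
X(t)^2+\int_0^te^{\kappa s}Y^2\,ds
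\le C_1\mathcal I+C_1\int_0^te^{\kappa s}X^2(a^2+Y^2)\,ds.
\]
Choose $\delta_1\le\delta_0$ with $C_1\delta_1^2\le\frac12$. While
$X\le\delta_1$, the term with $X^2Y^2$ is absorbed on the left. Gr\"onwall's
inequality and \eqref{pe-bound} then yield
\begin{equation}\label{closed}
X(t)^2+\frac12\int_0^te^{\kappa s}Y^2\,ds\le C_1e^{C_1K}\mathcal I.
\end{equation}
Take $\delta$ so small that $X(0)<\delta_1$ and $C_1e^{C_1K}\delta<\delta_1^2$.
By continuity, $X$ never reaches $\delta_1$. The solution therefore stays
bounded, with $\frac12\le\varrho\le\frac32$. Hence it is global, and
\eqref{closed} holds for all $t$.

The time derivatives are read off from \eqref{galerkin}. By \eqref{low} and
\eqref{high},
\begin{align*}
\|\eta\dt(\sigma,\psi)\|&\le CX+\eta(\|F\|+\|G\|)\le CX,\\
\|\eta\dt(\sigma,\psi)\|_1&\le CY+\eta(\|F\|_1+\|G\|_1)\le C(Y+aX).
\end{align*}
Now \eqref{uniform} follows from \eqref{closed} and \eqref{pe-bound}. \qed

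\section{Low Mach number limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence and estimates.} Fix $\eps$, and let $(\sigma_N,\psi_N)$ be the
solutions of Proposition~\ref{prop}. They are bounded in $H^2$ and Lipschitz in
time with values in $L^2$, uniformly in $N$. By the theorems of Rellich and
Arzel\`a--Ascoli and by interpolation, a subsequence converges in
$C([0,T];H^{7/4})$ for every $T$. Call the limit $(\sigma,\psi)$.

The space $H^{7/4}$ is an algebra and embeds in $C(\Omega)$. Hence $v_N$, $r_N$
and the powers of $\varrho_N$ converge uniformly, while $u_N$, $\nabla v_N$ and
$\nabla r_N$ converge in $C([0,T];L^2)$. Also $Av_N$ converges weakly in
$L^2((0,T)\times\Omega)$. So every term of $F$ and $G$ passes to the limit when
tested against trigonometric polynomials. Thus $(\sigma,\psi)$ solves
\eqref{pert} with the prescribed data, and $\frac12\le\varrho\le\frac32$.

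The bounds \eqref{uniform} and $X\le\delta_0$ pass to the limit by weak lower
semicontinuity. Since $\xi=\rho_0\eta\sigma$ and $\eps=c_s\eta$, the first of
them gives \eqref{main1}. Estimate \eqref{main2} follows from
$\rho-\rho_0=\rho_0\eta r$, from $\|r\|_2\le CX$, and from the first inequality
in \eqref{low}. In particular, $(\rho,v)$ is a strong solution.

\emph{Uniqueness.} Let $(\rho_0\varrho',v')$ be another strong solution with the
same data. In this step, constants may depend on $\eps$, on $T$ and on both
solutions. Set $\theta=\varrho-\varrho'$ and $d=v-v'$. Let
$m=(\varrho v,W(\varrho v))$, and define $m'$ in the same way. Then
\begin{gather*}
\dt\theta+\dvh(\theta\bar v+\varrho'\bar d)=0,\\
\varrho\,\dt d+m\cdot\nabla d+Ad=-\theta\,\dt v'-(m-m')\cdot\nabla v'
-\frac{\nablah\bigl(\varrho^\gamma-(\varrho')^\gamma\bigr)}{\gamma\eta^2}.
\end{gather*}
Test these equations with $\theta$ and $d$, and use
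$\dt\varrho+\mathrm{div}\,m=0$. By \eqref{product} and
$|\varrho^\gamma-(\varrho')^\gamma|\le C|\theta|$, we get
\begin{align*}
\frac12\frac d{dt}\int_\Omega(\theta^2+\varrho|d|^2)+c\|\nabla d\|^2
\le{}&C\|v\|_3\|\theta\|^2+C(1+\|\dt v'\|_1)\|\theta\|\,\|d\|_1\\
&+C\|m-m'\|_{-1}\|v'\|_3\|d\|_1.
\end{align*}
By \eqref{W},
$\|m-m'\|_{-1}\le C\|\varrho v-\varrho'v'\|\le C(\|\theta\|+\|d\|)$. Since
$\varrho\ge\frac12$, Young's inequality gives
\[
\frac d{dt}\int_\Omega(\theta^2+\varrho|d|^2)
\le C\bigl(1+\|v\|_3^2+\|v'\|_3^2+\|\dt v'\|_1^2\bigr)
\int_\Omega(\theta^2+\varrho|d|^2).
\]
The coefficient is integrable on $(0,T)$, so $\theta=0$ and $d=0$.

Finally, $\mathcal E(0)\le\eps^2$ implies $\mathcal I\le2\eps^2$, which gives the
last assertion.
\end{proof}

\section{Global regularity estimates for the primitive equations}\label{sec:pe}

It remains to prove Theorem~\ref{thm:pe}. In this section we write $v,w,u$ for
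$v_p,w_p,u_p$, and $p=c_s^2\rho_1/\rho_0$ as before. The operator
$\mathbb Pf=f-\nablah\deltah^{-1}\dvh\bar f$ is the orthogonal projection onto
fields with $\dvh\bar f=0$. It commutes with derivatives and with $A$. If
$v=\mathbb Pv$, then $\mathrm{div}\,u=0$ and
$B(v,v)=\dvh(v\otimes v)+\dz(wv)$. Hence \eqref{PE} is equivalent to
\begin{equation}\label{pe-abstract}
\dt v+Av+\mathbb PB(v,v)=0,\qquad v=\mathbb Pv,\qquad
p=-\deltah^{-1}\dvh\dvh\overline{v\otimes v},
\end{equation}
and $\mathbb PB(v,v)=B(v,v)+\nablah p$.

By \eqref{product}, \eqref{W} and Plancherel's theorem,
\[
\|B(f,g)\|_2\le C\|f\|_3\|g\|_3,\qquad
\|e^{-tA}f\|_3\le C(1+t^{-1/2})\|f\|_2.
\]
The contraction principle, applied to Duhamel's formula, gives a unique solution
in $C([0,T];H^3)$, with $T$ depending only on $\|v_{p,in}\|_3$. It is even in $z$
and has zero mean. Since $B(v,v)\in C([0,T];H^2)$, linear parabolic regularity
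gives $v\in L^2(0,T;H^4)$ and $\dt v\in L^2(0,T;H^2)$. This justifies the
computations below. All suprema and time integrals are taken over the maximal
interval of existence.

\subsection*{Basic energy estimate}

Testing \eqref{pe-abstract} with $v$ gives $\frac d{dt}\|v\|^2+c\|v\|_1^2\le0$.
Therefore
\begin{equation}\label{pe0}
\int\|v\|_1^2\,dt\le C.
\end{equation}

\subsection*{$L^4$ estimate}

Let $Z=\bigl\||v|\nabla v\bigr\|$. We claim that $\ip{Av}{|v|^2v}\ge cZ^2$. After
integration by parts, the vertical part of the integrand of
$\rho_0\ip{Av}{|v|^2v}$ is at least $|v|^2|\dz v|^2$. The horizontal part is
\[
\mu\nablah v:\nablah(|v|^2v)+\lambda\,\dvh v\,\dvh(|v|^2v).
\]
At a given point, choose orthonormal horizontal axes such that $v=(|v|,0)$
there, and let $b_{ij}=\partial_jv_i$. The expression becomes
\[
|v|^2\bigl[(\mu+\lambda)(3b_{11}^2+b_{22}^2)+4\lambda b_{11}b_{22}
+\mu(3b_{12}^2+b_{21}^2)\bigr].
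\]
The bracket is positive definite because $2\lambda<\sqrt3(\mu+\lambda)$, which
is the upper bound in \eqref{visc}. This proves the claim.

Plancherel's theorem and \eqref{pe-abstract} give $\|\nablah p\|\le CZ$. Since
$p$ is independent of $z$ and $W^{1,1}(\T^2)\subset L^2(\T^2)$,
\begin{align*}
|\ip{\nablah p}{|v|^2v}|&\le CZ\,\bigl\|\overline{|v|^3}\bigr\|_{L^2(\T^2)}
\le CZ\int_\Omega|v|^2(|v|+|\nablah v|)\\
&\le CZ\|v\|_{L^4}^2\|v\|_1.
\end{align*}
Now test \eqref{pe-abstract} with $|v|^2v$. The transport term vanishes because
$\mathrm{div}\,u=0$, and we obtain
\[
\frac d{dt}\|v\|_{L^4}^4+cZ^2\le C\|v\|_1^2\|v\|_{L^4}^4.
\]
By \eqref{pe0} and Gr\"onwall's inequality,
\begin{equation}\label{pe4}
\int Z^2\,dt\le C.
\end{equation}

\subsection*{$H^1$ estimate}

From here on the test functions lie in the range of $\mathbb P$, so the pressure
plays no role. Write $v_z=\dz v$. Since $\dz w=-\dvh v$,
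\[
\ip{wv_z}{\dz v_z}=\frac12\int_\Omega(\dvh v)|v_z|^2
=-\ip{v\cdot\nablah v_z}{v_z}.
\]
Hence $|\ip{B(v,v)}{\dz v_z}|\le CZ\|\nabla v_z\|$. Testing \eqref{pe-abstract}
with $-\dz v_z$ gives $\frac d{dt}\|v_z\|^2+c\|v_z\|_1^2\le CZ^2$. By
\eqref{pe4},
\begin{equation}\label{pez}
\sup\|v_z\|^2+\int\|v_z\|_1^2\,dt\le C.
\end{equation}
Next, \eqref{lady1} gives
$\|B(v,v)\|^2\le CZ^2+C\|v\|_1\|v\|_2\|v_z\|\,\|v_z\|_1$. Testing with
$-\Delta v$ and using Young's inequality, we get
\[
\frac d{dt}\|\nabla v\|^2+c\|v\|_2^2
\le CZ^2+C\|v_z\|^2\|v_z\|_1^2\|\nabla v\|^2.
\]
By \eqref{pe4}, \eqref{pez} and Gr\"onwall's inequality,
\begin{equation}\label{pe1}
\sup\|v\|_1^2+\int\|v\|_2^2\,dt\le C.
\end{equation}

\subsection*{$H^3$ estimate}

Since $W$ commutes with derivatives,
\[
\Delta B(v,v)=B(\Delta v,v)+2\sum_{j=1}^3B(\partial_jv,\partial_jv)
+B(v,\Delta v).
\]
Apply \eqref{lady2} to each term, and use
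$\|v\|_2^2\|v\|_3^2\le C\|v\|_1\|v\|_2\|v\|_3\|v\|_4$, which follows by
interpolation. This gives
\[
\|\Delta B(v,v)\|^2\le C\|v\|_1\|v\|_2\|v\|_3\|v\|_4.
\]
Apply $\Delta$ to \eqref{pe-abstract} and test with $-\Delta^2v$. By Young's
inequality, $y=\|\nabla\Delta v\|^2$ satisfies
\[
y'+c\|v\|_4^2\le C\|v\|_1^2\|v\|_2^2\,y.
\]
The coefficient of $y$ is integrable by \eqref{pe1}, and $y\le C\|v\|_4^2$. We
multiply by $e^{\kappa t}$, with $\kappa>0$ small, and apply Gr\"onwall's
inequality to find
\begin{equation}\label{pe3}
\sup\|v\|_3^2+\int e^{\kappa t}\|v\|_4^2\,dt\le C.
\end{equation}
In particular, the solution is global.

Finally, the map from $\overline{v\otimes v}$ to $p$ is a bounded Fourier
multiplier. So \eqref{pe-abstract}, \eqref{product} and \eqref{pe3} give, for
$k=1,2$,
\[
\|\dt v\|_k\le C\|v\|_{k+2},\qquad\|p\|_3\le C\|v\|_3^2,\qquad
\|\dt p\|_k\le C\|v\|_2\|\dt v\|_k.
\]
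Thus $a\le C\|v\|_4$, and \eqref{pe-bound} follows from \eqref{pe3}. The same
formulas show that $\dt v$ and $\dt p$ are continuous in time with values in
$H^1$. This proves Theorem~\ref{thm:pe}. \qed

\end{document}
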